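\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\def\C{{\bf C}}\def\Z{{\bf Z}}\def\Q{{\bf Q}}\def\P{{\bf P}}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cD{\mathcal D}\def\cE{\mathcal E}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cI{\mathcal I}\def\cK{\mathcal K}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\cP{\mathcal P}\def\cQ{\mathcal Q}\def\cR{\mathcal R}\def\cS{\mathcal S}
\def\cU{\mathcal U}\def\cW{\mathcal W}
\def\ga{\mathfrak a}\def\gp{\mathfrak p}\def\gsp{\mathfrak{sp}}
\def\bw#1{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\IGr}{IGr}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\ch}{ch}
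\DeclareMathOperator{\CH}{CH}\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\pr}{pr}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\title[Fano fourfolds of degree 72]{Prime Fano fourfolds of degree 72 and pointed curves of genus 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14H60, 14J35, 14M15}

\begin{document}

\begin{abstract}
Sections of a Poincar\'e bundle cut out prime Fano manifolds of index $1$ in the moduli space of rank-$2$ bundles with fixed odd determinant on a curve of genus at least $3$. We prove that these manifolds form a locally complete family. In genus $3$, this answers two questions of Frassineti about fourfolds of degree $72$ in orthogonal and symplectic Grassmannians. By letting a $4$-form degenerate to the square of a symplectic form, we also show that the moduli space of bundles on a general plane quartic with a hyperflex is the zero-locus of a section of a homogeneous bundle on $\IGr(2,8)$.
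\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g\ge3$ and let $\xi$ be a line bundle of degree $1$ on $C$. The moduli space $N=N_C$ of stable rank-$2$ bundles with determinant $\xi$ is a Fano manifold of dimension $3g-3$. Its Picard group has an ample generator $\cO_N(1)$, one has $\omega_N=\cO_N(-2)$, and $C\times N$ carries a Poincar\'e bundle $\cE$ with determinant $\xi\boxtimes\cO_N(1)$ (\cite{ra}). For $p\in C$, the bundle $\cE_p:=\cE|_{\{p\}\times N}$ is generated by its $2^g$-dimensional space of sections. With a nonzero section $s$, we associate the scheme
$$Y(C,p,s):=\{[E]\in N\mid s([E])=0\}.$$
We call the triple $(C,p,s)$ \emph{smooth} if $s$ is transverse to the zero section. Two triples are \emph{equivalent} if they differ by an isomorphism of pointed curves, a rescaling of $s$, and the action of $\Pic^0(C)[2]$ on $N$ by tensor product.

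K\"uchle classified in \cite{ku} the Fano fourfolds of index $1$ that are cut out in Grassmannians by completely reducible homogeneous bundles. Building on \cite{ben}, Frassineti recently did the same for the Grassmannians of other types (\cite{fr}). His list contains the following two families of \emph{prime} Fano fourfolds (that is, with Picard number $1$):
\begin{itemize}
\item[(O)] zero-loci of sections of $\Sym^2\!\cS$ on $\OGr(2,7)$, where $\cS$ is the globally generated spinor bundle;
\item[(S)] zero-loci of sections of $\cF\oplus\cU^\vee$ on the symplectic Grassmannian $\IGr(2,8)$, where $\cU$ is the tautological subbundle and $\cF$ is the rank-$5$ bundle defined in \eqref{defF} below (this is the model labelled (sb4)).
\end{itemize}
Both have $(-K)^4=72$, $h^{1,2}=3$, and $\chi(T)=-14$. Frassineti found that the family (O) is not locally complete. He asked for a description of its general deformation, and whether (O) and (S) give the same deformation family, or one is a subfamily of the other (\cite[Remarks 5.4 and 5.5]{fr}). We answer both questions.

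\begin{theo}\label{main}
Assume $g=3$.
\begin{itemize}
\item[\rm(a)] The fourfolds $Y(C,p,s)$ associated with smooth triples form a locally complete family of prime Fano fourfolds, with $14$ moduli. A general member determines its triple up to equivalence.
\item[\rm(b)] A general member of {\rm(O)} is $Y(C,p,s)$, where $(C,p)$ is a general pointed hyperelliptic curve and $s$ is general. This family has $13$ moduli.
\item[\rm(c)] A general member of {\rm(S)} is $Y(C,p,s)$, where $(C,p)$ is a general plane quartic with a hyperflex and $s$ is general. This family has $12$ moduli.
\end{itemize}
In particular, {\rm(O)} and {\rm(S)} are deformation equivalent, but neither is a subfamily of the other.
\end{theo}

Here a \emph{hyperflex} is a point $p$ of a smooth plane quartic such that $4p$ is a canonical divisor.

Projective models of $N_C$ go back to Desale and Ramanan, who described it for hyperelliptic curves as a variety of linear spaces in an intersection of two quadrics (\cite{dr}). Two recent articles are closest to ours. Kanemitsu and Mukai showed that, in genus $3$, the intersection of two zero-loci $Y(C,p_1,s_1)$ and $Y(C,p_2,s_2)$ is a general K3 surface of genus $13$, and they identified the bundles $\cE_p$ with spinor bundles when $C$ is hyperelliptic (\cite{km}). Benedetti, Bolognesi, Faenzi, and Manivel realized $N_C$, for $C$ general of genus $3$, as the degeneracy locus in $\Gr(2,8)$ of a $4$-form (\cite{bbfm}).

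Each item of the theorem is treated in its own section.

\subsection{Local completeness (Section \ref{secY})}
The first part of (a) holds in every genus.

\begin{theo}\label{complete}
For any $g\ge3$ and any smooth triple $(C,p,s)$, the variety $Y(C,p,s)$ is a prime Fano manifold of index $1$ and dimension $3g-5$. Its polarized intermediate Jacobian in degree $3$ is the Jacobian of $C$. Deforming $(C,p,[s])$ gives a universal deformation of $Y(C,p,s)$, of dimension $2^g+3g-3$.
\end{theo}

\subsection{The group $\Spin(7)$ and hyperelliptic curves (Section \ref{secO})}
Item (b) is a short consequence of triality and of the results of \cite{dr,km}. The one deformation missing from (O) is the one that makes $C$ nonhyperelliptic.

\subsection{The group $\Sp(8)$ and hyperflexes (Section \ref{secS})}
Let $(V,\omega)$ be an $8$-dimensional symplectic vector space and let $X:=\IGr(2,V)$. The form $\omega$ induces a symplectic form $\omega_\cR$ on the rank-$4$ bundle $\cR:=\cU^\perp/\cU$, and we set
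\begin{equation}\label{defF}
\cF:=\bigl(\bw2\cR^\vee/\cO_X\,\omega_\cR\bigr)(1).
\end{equation}
Its space of sections is the $42$-dimensional space $\gp\subset\bw4V^\vee$ of primitive $4$-forms. For $v\in\gp$, we denote by $\sigma_v$ the corresponding section and by $Z_v$ its zero-locus. Item (c) comes from the following nonhyperelliptic analogue of the Desale--Ramanan theorem.

\begin{theo}\label{hyperflex}
For $v\in\gp$ general, there are a smooth plane quartic $C$ with a hyperflex $p$ and an isomorphism $(Z_v,\cU^\vee)\simeq(N_C,\cE_p)$ that identifies $V^\vee$ with $H^0(N_C,\cE_p)$. A general plane quartic with a hyperflex is obtained in this way.
\end{theo}

Another version of \cite{fr} asserts that (O) and (S) coincide, on the grounds that $Z_v$ is the variety of lines in an intersection of two quadrics. By Theorem \ref{hyperflex} and the Torelli theorem for $N_C$, this holds only up to deformation.

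A relation between the representation $\gp$ and quartics with a hyperflex is known from Vinberg theory (see \cite{tho}), but we do not use it. We show instead that the degeneracy locus of $\omega^2$ is all of $X$, with excess bundle $\cF$, so that $Z_v$ is a limit of the varieties of \cite{bbfm}. We do not determine whether every smooth sixfold $Z_v$ is a moduli space of bundles.

\section{Moduli spaces of rank-2 bundles}\label{secN}

We state the known results that we need. The variety $N$ and the bundles $\cE_p$ do not depend on $\xi$ up to isomorphism, so we choose $\xi$ as is convenient. We set $H:=c_1(\cO_N(1))$.

\subsection{Deformations}\label{secdef}
We have $T_N=R^1\pr_{N*}\ad\cE$ and $\Omega_N^1=\pr_{N*}(\ad\cE\otimes\omega_C)$, and the other direct images vanish. By \cite{nr1}, the bundle $\cE_p$ is simple, $H^0(N,T_N)=0$, and the Kodaira--Spencer maps
\begin{equation}\label{ks}
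H^1(C,T_C)\longrightarrow H^1(N,T_N),\qquad T_{C,p}\longrightarrow H^1(N,\End\cE_p)
\end{equation}
are bijective. Hence the small deformations of $\cE_p$ on $N$ are the bundles $\cE_q$, and the pairs $(C,p)$ and $(N,\cE_p)$ have the same Kuranishi space.

\subsection{The Hecke correspondence}\label{sechecke}
Take $\xi=\cO_C(p)$ and let $N^+$ be the moduli space of semistable rank-$2$ bundles with trivial determinant. The ample generator $\Theta$ of $\Pic(N^+)$ is globally generated. The strictly semistable locus is the image of
$$\kappa\colon\Pic^0(C)\longrightarrow N^+,\qquad M\longmapsto M\oplus M^{-1},$$
and $\kappa^*$ identifies $H^0(N^+,\Theta)$ with the space of second-order theta functions (\cite{bea}).

A point of the bundle $\P(\cE_p)$ of rank-$1$ quotients is a surjection $E\to\C_p$. Taking its kernel defines a morphism $f\colon\P(\cE_p)\to N^+$ such that $f^*\Theta=\cO_{\P(\cE_p)}(1)$. Its fibers are smooth rational curves over stable points and have dimension at most $g-1$ elsewhere (\cite{nr2}; see also \cite[Section 3.3]{km}). Thus $H^0(N,\cE_p)=H^0(N^+,\Theta)$ is an irreducible projective representation of $\Pic^0(C)[2]$. We obtain an equivariant morphism
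$$\varphi_p\colon N\longrightarrow\Gr(2,H^0(N,\cE_p)^\vee),$$
which is finite because $\det\cE_p$ is ample.

\subsection{Cohomology}\label{seccoh}
For a prime Fano manifold $M$ of dimension at least $3$, we let $J(M)$ be the intermediate Jacobian of $H^3(M,\Z)$. We endow it with the primitive polarization proportional to the Hodge--Riemann form.

The cohomology of $N$ is torsion-free (\cite{ab}), and the K\"unneth decomposition of $c_2(\cE)$ is
\begin{equation}\label{kun}
c_2(\cE)=1\otimes c+\psi+[\mathrm{pt}]\otimes H,\qquad \psi\in H^1(C)\otimes H^3(N).
\end{equation}
By \cite{mn}, $\psi$ induces an isomorphism $\Pic^0(C)\simeq J(N)$, under which
\begin{equation}\label{aj}
\AJ\bigl(c_2(\cE_q)-c_2(\cE_p)\bigr)=q-p.
\end{equation}
It respects polarizations, because a monodromy-invariant skew form on $H^1(C)$ is a multiple of the intersection form. Dually, the Abel--Jacobi invariant of a $1$-cycle $\Gamma$ of degree $0$ on $N$ is $\pr_{C*}(c_2(\cE)\cdot(C\times\Gamma))\in\Pic^0(C)$.

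Write $\psi^2=[\mathrm{pt}]\otimes\gamma$. For $g=3$, the formulas of \cite{tha} (see \cite[Section 3.1]{km}) give
\begin{equation}\label{numbers}
H^6=224,\quad H^4c=72,\quad H^2c^2=24,\quad H^3\gamma=24,\quad Hc\gamma=12.
\end{equation}
In particular, $H^2$ and $c$ are linearly independent.

\section{Preliminary results}

\subsection{A vanishing theorem}
Vanishing theorems for tensor products of Poincar\'e bundles are proved in \cite{tt} by means of stable pairs. For the cases we need, we give a direct proof based on the weight argument of Teleman's quantization theorem (\cite{te}).

\begin{prop}\label{van}
Let $x_1,\dots,x_m$ be points of $C$, not necessarily distinct, and let $\cG:=\cE_{x_1}\otimes\dots\otimes\cE_{x_m}(-k)$. Set $a:=2k-m$. If $a\in\{1,2\}$ and $m+a<2g$, then $H^\bullet(N,\cG)=0$.
\end{prop}

\begin{proof}
Choose $z\in C$ distinct from the $x_i$ and take $\xi=\cO_C(z)$. Let $\cM$ be the stack of semistable $\SL(2)$-bundles on $C$, with universal bundle $\cW$. Let $\varpi\colon\cP\to\cM$ be the bundle of lines in $\cW_z$, with tautological subbundle $\cL$. A point $(W,l)$ of $\cP$ defines a bundle $W^l\supset W$ with determinant $\xi$, by allowing a simple pole at $z$ in the direction $l$. This bundle is stable unless $W$ has a subbundle $M$ of degree $0$ with $M_z=l$.

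Let $\Sigma$ be the stack of extensions $0\to M\to W\to M^{-1}\to0$ with $\deg M=0$. It is smooth and maps to $\cP$. This map is proper, since degree-$0$ line subsheaves of $W$ are saturated. It is injective, since two distinct such subsheaves split $W$ and so differ at $z$. It is unramified, since $H^0(C,M^{-2}(-z))=0$. It is therefore a closed embedding. Its normal bundle $\cN$ has fibers $H^1(C,M^{-2}(-z))$, of dimension $g$.

The complement $\cP^\circ:=\cP\smallsetminus\Sigma$ is a $\mu_2$-gerbe over $\P(\cE_z)$. On it, $\cE$ is the twist of the family $(W^l)$ by a line bundle $\cA$, and the tautological quotient of $\cE_z$ is $\cL\otimes\cA=\Theta$. Hence $\cE_{x_i}=\cW_{x_i}\otimes\cA$ and $\cO_N(1)=\cA^2$. On $\cP^\circ$, we therefore have
$$\cG=\cB\otimes\cL^a,\qquad\omega_{\P(\cE_z)/N}=\cL^{-2},$$
where $\cB:=\cW_{x_1}\otimes\dots\otimes\cW_{x_m}\otimes\Theta^{-a}$ comes from $\cM$.

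We claim that, for $0\le b\le a$, restriction is an isomorphism
\begin{equation}\label{quant}
H^\bullet(\cP,\cB\otimes\cL^b)\simeq H^\bullet(\cP^\circ,\cB\otimes\cL^b).
\end{equation}
By filtering the local cohomology along $\Sigma$ by the order of the pole, we see that it suffices to prove that the bundles
\begin{equation}\label{graded}
\cB\otimes\cL^b\otimes\det\cN\otimes\Sym^j\!\cN,\qquad j\ge0,
\end{equation}
are acyclic on $\Sigma$. Over an affine open subset of $\Pic^0(C)$, represent $R\Gamma(C,M^2)$ by a complex of vector bundles $K^0\to K^1$. There, $\Sigma$ is the quotient stack $[K^1/(K^0\rtimes\C^\star)]$, where $\C^\star$ acts with weight $1$ on $M$ and weight $2$ on $K^0$ and $K^1$. The cohomology of a bundle on this stack is computed by the weight-$0$ part of the Chevalley--Eilenberg complex, whose terms are its sections over $K^1$ tensored with $\bw iK^{0\vee}$. Functions on $K^1$ and these exterior powers have nonpositive weights. Along the zero section, $\Theta$ has weight $0$ and $\cN$ has weight $-2$, so the weights of \eqref{graded} are at most $m+b-2g<0$. The weight-$0$ part is thus zero and the claim follows.

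If $a=1$, we conclude because $R\varpi_*\cL=0$. If $a=2$, we use $\cL^2=\omega_{\cP/\cM}$ and \eqref{quant}, with $b=2$ and then $b=0$, to get
$$H^i(N,\cG)\simeq H^{i-1}(\cM,\cB)\simeq H^{i-1}(\P(\cE_z),\cG\otimes\omega_{\P(\cE_z)/N})\simeq H^{i-2}(N,\cG).$$
All these groups vanish by induction on $i$.
\end{proof}

For $y\in C$, the bundle $\ad\cE_y$ is a direct summand of $\cE_y\otimes\cE_y(-1)$, and $\cE_p^\vee=\cE_p(-1)$. Hence $\ad\cE_y\otimes\cE_p^\vee$ and $\ad\cE_y(-1)$ are acyclic for all $y$. The Leray spectral sequences for the two projections of $C\times N$ then show that
\begin{equation}\label{acy1}
T_N\otimes\cE_p^\vee,\quad\Omega^1_N\otimes\cE_p^\vee,\quad\Omega_N^1(-1)\quad\text{are acyclic.}
\end{equation}
The proposition and Serre duality also show that
\begin{equation}\label{acy2}
\cE_p^\vee,\quad\cE_p^\vee\otimes\cE_p^\vee,\quad\cE_p^\vee(-1)\quad\text{are acyclic.}
\end{equation}

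\subsection{The second Chern class}
The next lemma will allow us to recognize hyperflexes.

\begin{lemm}\label{c2}
If $g=3$, the class $c_2(T_N)-8c_2(\cE_p)\in\CH^2(N)$ is homologically trivial and its Abel--Jacobi invariant is $2(K_C-4p)$.
\end{lemm}

\begin{proof}
Let $y_1+\dots+y_4$ be a canonical divisor. We have $\ch_2(\ad\cE)=c_1(\cE)^2-4c_2(\cE)$ and $\ch_3(\ad\cE)=0$. The Grothendieck--Riemann--Roch theorem gives
$$2H^2-c_2(T_N)=\ch_2(T_N)=\tfrac12\sum_i\bigl(H^2-4c_2(\cE_{y_i})\bigr)$$
in $\CH^2(N)_\Q$. The class $c_2(T_N)-2\sum_ic_2(\cE_{y_i})$ is therefore torsion, hence homologically trivial. Its Abel--Jacobi invariant is a torsion point of $\Pic^0(C)$ that varies holomorphically with $(C,\xi)$. It is thus fixed by the monodromy group $\Sp(6,\Z)$, so it is zero. The lemma now follows from \eqref{aj}.
\end{proof}

\section{The Fano manifolds $Y(C,p,s)$}\label{secY}

In this section, we prove Theorem \ref{complete} (Propositions \ref{top} and \ref{defo}) and the uniqueness statement in Theorem \ref{main}(a). We fix a smooth triple and set $Y:=Y(C,p,s)$ and $n:=3g-3$. There is a Koszul resolution
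\begin{equation}\label{kos}
0\to\cO_N(-1)\to\cE_p^\vee\to\cI_Y\to0.
\end{equation}

\subsection{Picard group and intermediate Jacobian}

\begin{prop}\label{top}
The restriction $H^i(N,\Z)\to H^i(Y,\Z)$ is bijective for $i\le3$. In particular, $Y$ is a prime Fano manifold of index $1$ and $J(Y)\simeq\Pic^0(C)$ as polarized abelian varieties.
\end{prop}

\begin{proof}
We use the following Lefschetz theorem (\cite[Part II, Section 1.1]{gm}). Let $P\to\P^r$ be a morphism from a projective manifold, let $d_k$ be the dimension of the set of points whose fiber has dimension $k$, and set $\delta:=\max_k(2k+d_k-\dim P)$. If $P'$ is the inverse image of a hyperplane, the pair $(P,P')$ is $(\dim P-\delta-1)$-connected.

Take $P=\P(\cE_p)$ and let $P'$ be the divisor defined by $s$. By Section \ref{sechecke}, the stable locus contributes $1$ to $\delta$ and the rest contributes at most $2(g-1)+g-(3g-2)=0$. So $(P,P')$ is $(n-1)$-connected. Since $P\smallsetminus P'$ is an affine line bundle over $N\smallsetminus Y$, we have $H^i(N,Y)\simeq H^{i+2}(P,P')$. As $n\ge6$, this group vanishes for $i\le3$ and is torsion-free for $i=4$. The restriction is therefore bijective for $i\le2$, and injective with torsion-free cokernel for $i=3$.

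By adjunction, $\omega_Y=\cO_Y(-1)$, so $Y$ is Fano and $h^{3,0}(Y)=0$. From \eqref{acy1}, \eqref{acy2}, and \eqref{kos}, we see that the conormal bundle $\cE_p^\vee|_Y$ is acyclic and that $H^q(N,\Omega^1_N)\simeq H^q(Y,\Omega^1_N|_Y)$. Hence $h^{1,2}(Y)=h^{1,2}(N)$ and the cokernel for $i=3$ is zero. The polarizations agree by monodromy invariance, as in Section \ref{seccoh}.
\end{proof}

\subsection{Deformations}
The spaces of lines in $H^0(N,\cE_p)$ form a projective bundle over the Kuranishi space of $(C,p)$. Let $T$ be its tangent space at $(C,p,[s])$; it has dimension $2^g+3g-3$.

\begin{prop}\label{defo}
One has $H^0(Y,T_Y)=0$ and the Kodaira--Spencer map $T\to H^1(Y,T_Y)$ is bijective.
\end{prop}

\begin{proof}
The group $H^i(N,T_N(-1))$ is dual to $H^{n-i}(N,\Omega^1_N(-1))$, so it vanishes for $i\ge2$ by the Akizuki--Nakano theorem. With \eqref{acy1} and \eqref{kos}, this gives $H^i(N,\cI_Y\otimes T_N)=0$ for $i\ge1$. Therefore $H^0(Y,T_N|_Y)=0$ and $H^1(Y,T_N|_Y)\simeq H^1(N,T_N)$. The normal sequence yields $H^0(Y,T_Y)=0$ and an exact sequence
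$$0\to H^0(Y,\cE_p|_Y)\to H^1(Y,T_Y)\to H^1(N,T_N).$$
Let $T'\subset T$ be the subspace along which $C$ is constant. The induced map $T/T'\to H^1(N,T_N)$ is the first bijection in \eqref{ks}. It remains to show that $T'\to H^0(Y,\cE_p|_Y)$ is bijective.

By \eqref{acy2} and \eqref{kos}, we have $H^i(N,\cI_Y\otimes\cE_p)\simeq H^i(N,\End\cE_p)$, hence an exact sequence
$$0\to H^0(N,\cE_p)/\C s\to H^0(Y,\cE_p|_Y)\xrightarrow{\ \partial\ }H^1(N,\End\cE_p).$$
Its first term is the kernel of $T'\to T_{C,p}$. An element of $T'$ deforms $\cE_p$ by transition maps $1+\varepsilon a_{ij}$ and deforms $s$ to local sections $s+\varepsilon s_i$, with $s_i-s_j=a_{ij}s$. Up to sign, the corresponding normal field is $(s_i|_Y)$, and $\partial$ sends it to the class of $(a_{ij})$. The induced map $T_{C,p}\to H^1(N,\End\cE_p)$ is thus, up to sign, the second bijection in \eqref{ks}. This proves the proposition, and Theorem \ref{complete}.
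\end{proof}

\subsection{Recovering the triple in genus 3}

\begin{prop}\label{torelli}
Assume that $g=3$ and that $(C,p,s)$ is general. Any smooth triple $(C',p',s')$ such that $Y(C',p',s')\simeq Y$ is equivalent to $(C,p,s)$.
\end{prop}

\begin{proof}
By Proposition \ref{top} and the Torelli theorem for curves, we may assume that $C'=C$ and that the isomorphism induces $\pm1$ on $\Pic^0(C)$. By the same proposition, Abel--Jacobi invariants of $1$-cycles on $Y$ can be computed on $N$.

We first recover $p$. One has $c_2(T_Y)=c_2(T_N)-c_2(\cE_p)-H^2$ on $Y$. The intrinsic $1$-cycle $H\cdot(3c_2(T_Y)-4H^2)$ pushes forward to
$$\Gamma_p:=H\cdot c_2(\cE_p)\cdot\bigl(3c_2(T_N)-3c_2(\cE_p)-7H^2\bigr).$$
By Lemma \ref{c2} and \eqref{numbers}, it has degree $21\cdot24-7\cdot72=0$. The morphism $x\mapsto\AJ(\Gamma_x)$ from $C$ to $\Pic^0(C)$ induces an endomorphism of $\Pic^0(C)$ that commutes with monodromy, hence is multiplication by an integer $m$. The family $(\Gamma_x)$ has K\"unneth component $\psi H(18c-7H^2)$ in $H^1(C)\otimes H^9(N)$. The trace of our endomorphism is therefore, up to sign,
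$$\gamma H(18c-7H^2)=18\cdot12-7\cdot24=48,$$
so $m\ne0$. Now $\AJ(\Gamma_{p'})=\pm\AJ(\Gamma_p)$. Thus $m(p-p')=0$, or $m(p+p')$ is a class that depends only on $C$. As $C$ is not hyperelliptic, each equation has finitely many solutions with $p\ne p'$. Since $p$ is general, we get $p'=p$.

We now recover $s$ from the lines (rational curves of degree $1$) in $Y$. Take $\xi=\cO_C(p)$ and let $D_s\subset\Pic^0(C)$ be the divisor of the second-order theta function $\kappa^*s$. On a line $\ell\subset N$, every $\cE_x$ is globally generated of degree $1$, hence is $\cO_\ell(1)\oplus\cO_\ell$. There is thus an exact sequence
\begin{equation}\label{line}
0\to M\boxtimes\cO_\ell(1)\to\cE|_{C\times\ell}\to M^{-1}(p)\boxtimes\cO_\ell\to0.
\end{equation}
It gives $\pr_{C*}(c_2(\cE)\cdot(C\times\ell))=M^{-1}(p)$, and $\deg M=0$ by \eqref{kun}. The image of $s|_\ell$ in the quotient is the value of $\kappa^*s$ at $M$, so $\ell\subset Y$ implies $M\in D_s$. Conversely, let $M\in D_s$. The sequence \eqref{line} holds over the whole plane of nontrivial extensions of $M^{-1}(p)$ by $M$. On this plane, $s$ is a section of $\cO(1)$, so it vanishes on a line.

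Hence $Y$ determines the support of the symmetric divisor $D_s$ up to translation. As $s$ is general, $D_s$ is reduced, so $D_{s'}$ is a translate of $D_s$. These divisors are linearly equivalent, so the translation is by a $2$-torsion point. Since $\kappa^*$ is injective and equivariant, the triples are equivalent.
\end{proof}

\section{The hyperelliptic locus}\label{secO}

\begin{prop}\label{hyperell}
A general member of {\rm(O)} is $Y(C,p,s)$, with $(C,p)$ a general pointed hyperelliptic curve of genus $3$ and $s$ general.
\end{prop}

\begin{proof}
Let $q$ be a nondegenerate quadratic form on an $8$-dimensional space $V$. Triality permutes the bundles $\cU^\vee$, $\cS_+$, and $\cS_-$ on $\OGr(2,V)$. The zero-locus of a general section of $\cU^\vee$ is $\OGr(2,7)$, and both spinor bundles restrict to $\cS$ on it. Hence the zero-locus of a general section $s$ of $\cS_+$ is also $\OGr(2,7)$, and $\cU^\vee$ restricts to $\cS$ on it. The map $\Sym^2V^\vee\to H^0(\OGr(2,7),\Sym^2\!\cS)$ is nonzero and its target is an irreducible $\Spin(7)$-module, so it is onto.

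A general member of (O) is therefore the zero-locus of $s$ in the variety of $2$-planes that are isotropic for $q$ and for a second general quadratic form $q'$. By \cite{dr}, this variety is $N_C$, where $C$ is the hyperelliptic curve of rulings of the pencil $\langle q,q'\rangle$. By \cite{km}, the bundle $\cS_+$ restricts to $\cE_p$, with the same space of sections, where $p$ is a ruling of $q$. All pairs $(C,p)$ with $p$ not a Weierstrass point occur.
\end{proof}

\section{The hyperflex locus}\label{secS}

This section contains the proof of Theorem \ref{hyperflex}. We exhibit $Z_v$ as a smooth limit of moduli spaces of bundles. It is not clear a priori that the curves have a smooth limit, and we prove this for one particular $v$, which has a symmetry of order $9$.

\subsection{Smoothness and stabilizers}\label{secstab}
The split involution of the simply connected group of type $E_6$ has fixed subgroup $\Sp(V)/\{\pm1\}$ and induces a decomposition
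$$\mathfrak e_6=\gsp(V)\oplus\gp.$$
The $27$-dimensional representation restricts to the primitive part of $\bw2V$. We use the following standard facts on this symmetric pair (see \cite{kr}). The elements of $\gp$ that are regular semisimple in $\mathfrak e_6$ form a dense open subset $\gp^\circ$. The centralizer of $v\in\gp^\circ$ is a Cartan subalgebra $\ga$ contained in $\gp$. The $2$-torsion subgroup of the corresponding maximal torus lies in $\Sp(V)/\{\pm1\}$, and every element of the Weyl group of $\ga$ is induced by an element of $\Sp(V)$.

\begin{lemm}\label{smooth}
Let $v\in\gp^\circ$. The section $\sigma_v$ is transverse to the zero section, and $v$ is fixed by a finite subgroup of $\Sp(V)$ that acts irreducibly on $V$.
\end{lemm}

\begin{proof}
Let $[U]\in Z_v$. Using the Killing form, we view the fiber $\cF^\vee_{[U]}$ as a subspace of $\gp$. Since $X$ is homogeneous, the image of $d\sigma_v$ at $[U]$ consists of the values $\sigma_{[x,v]}([U])$, for $x\in\gsp(V)$. If this differential is not onto, some nonzero $y\in\cF^\vee_{[U]}$ is orthogonal to $[\gsp(V),v]$. Then $[v,y]=0$, so $y$ lies in $\ga$ and is semisimple. But a $1$-parameter subgroup of the stabilizer of $U$ acts on $\cF^\vee_{[U]}$ by a nontrivial character, so $y$ is nilpotent. This is a contradiction.

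Let $A\subset\Sp(V)$ be the inverse image of the $2$-torsion subgroup above; it fixes $v$. No root of $E_6$, and no weight of the $27$-dimensional representation, is divisible by $2$ in the weight lattice. Hence $A$ has no invariants in that representation, and its invariants in $\mathfrak e_6$ reduce to $\ga$. Since $\End(V)\simeq\gsp(V)\oplus\bw2V$, we get $\End(V)^A=\C$.
\end{proof}

The number $9$ is a regular number for the Weyl group of type $E_6$ (\cite{sp}). There are therefore $v_9\in\gp^\circ$ and $h\in\Sp(V)$ such that $h\cdot v_9=\zeta v_9$, where $\zeta$ is a primitive ninth root of unity. The element $h$ acts on $Z_{v_9}$.

\subsection{Some cohomology groups}

\begin{lemm}\label{bott}
{\rm(a)} For $v\in\gp^\circ$, one has $H^0(X,\cI_{Z_v}(1))=0$ and $H^0(X,\cI_{Z_v}\otimes\cF)=\C\sigma_v$.

\noindent{\rm(b)} The eigenvalues of $h$ on $H^2(Z_{v_9},\Omega^1)$ are $\epsilon,\epsilon^2,\epsilon^5$, where $\epsilon$ is a primitive ninth root of unity.
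\end{lemm}

\begin{proof}
Let $E(a,b;\nu)$ be the irreducible homogeneous bundle on $X$ with highest weight $(a,b)$ for $\cU^\vee$ and $\nu=\nu_1\nu_2$ for the symplectic bundle $\cR$. By Bott's theorem, it is acyclic unless the entries of
$$\lambda:=(a+4,\,b+3,\,\nu_1+2,\,\nu_2+1)$$
have distinct nonzero absolute values. In that case, it has cohomology in a single degree, the number of positive roots of $C_4$ that are negative on $\lambda$.

We have $\cF=E(1,1;11)$. For $j=0,\dots,5$, we have $\bw j\cF^\vee=E(-j,-j;\nu)$, with $\nu=00,11,20,20,11,00$ respectively. The bundle $\Omega_X^1$ has a filtration with graded pieces $E(0,-2;00)$ and $E(0,-1;10)$. The only tensor products of $\Sp(4)$-modules that we need are
$$10\otimes11=21\oplus10,\quad11\otimes11=22\oplus20\oplus00,\quad11\otimes20=31\oplus20\oplus11.$$
The table lists all the nonzero groups $H^i(X,\cB\otimes\bw j\cF^\vee)$, where $j\ge1$ in the last two cases. Each of them is the trivial $1$-dimensional representation of $\Sp(V)$.
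$$\renewcommand\arraystretch{1.2}
\begin{array}{|c|c|c|c|c|}\hline
\cB&(\lambda_1,\lambda_2)&j&\lambda&i\\ \hline
E(0,-2;00)&(4-j,1-j)&-&-&-\\ \hline
E(0,-1;10)&(4-j,2-j)&0&(4,2,3,1)&1\\
&&1&(3,1,4,2)&3\\ \hline
\cF^\vee&(3-j,2-j)&1&(2,1,4,3)&4\\
&&4&(-1,-2,4,3)&7\\ \hline
\cF&(5-j,4-j)&1&(4,3,2,1)&0\\
&&2&(3,2,4,1)&2\\ \hline
\cO_X(1)&(5-j,4-j)&2&(3,2,4,1)&2\\ \hline
\end{array}$$
In the Koszul resolution of $\cI_{Z_v}\otimes\cB$, only the terms with $i=j-1$ contribute to $H^0$. This gives (a).

Set $Z:=Z_{v_9}$. There is a character $\chi$ of order $9$ of $\langle h\rangle$ such that the Koszul complex, with terms $\bw j\cF^\vee\otimes\chi^j$, is equivariant. The conormal bundle of $Z$ is then $\cF^\vee|_Z\otimes\chi$. By the table, its only cohomology is $H^3=\chi^2\oplus\chi^5$. Similarly, $H^2(Z,\Omega^1_X|_Z)=\chi$ and $H^3(Z,\Omega^1_X|_Z)=0$. The conormal sequence gives (b).
\end{proof}

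\subsection{Degenerations and the excess bundle}
Let $\cQ$ be the rank-$6$ quotient bundle on $\Gr(2,V)$. A $4$-form $u\in\bw4V^\vee$ defines a section $\phi_u$ of $(\bw2\cQ^\vee)(1)$, whose value at $\langle e_1,e_2\rangle$ is $u(e_1,e_2,\cdot,\cdot)$. For $v\in\gp$, the section $\sigma_v$ is the image of $\phi_v|_X$ in $\cF$. We set
$$D(u):=\{[U]\in\Gr(2,V)\mid\operatorname{rank}\phi_u([U])\le2\}.$$
The following result is \cite[Theorem 4.8]{bbfm}, where $D(u)$ is identified with the family of Hecke lines at $p$ in the Coble quartic $N^+\subset\P^7$. We have restated it by means of the isomorphism $\bw4V\simeq\bw4V^\vee$ given by a volume form.

\begin{theo}[Benedetti--Bolognesi--Faenzi--Manivel]\label{coble}
For $u$ general, there are a smooth pointed curve $(C,p)$ of genus $3$ and an isomorphism $H^0(N_C,\cE_p)^\vee\simeq V$ such that $\varphi_p$ maps $N_C$ isomorphically onto $D(u)$.
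\end{theo}

Fix $v\in\gp^\circ$ and consider, for $t$ in a small disk $\Delta$, the forms
$$u_t:=\tfrac12\omega^2+tv+t^2w.$$
We choose $w\in\bw4V^\vee$ general, so that Theorem \ref{coble} applies to $u_t$ for all small $t\ne0$. Let $\cD\subset\Gr(2,V)\times\Delta$ be the closure of the union of the $D(u_t)\times\{t\}$ for $t\ne0$. The next proof adapts to this degeneracy locus the excess computation for zero-loci of \cite[Section 4.2]{dhov}.

\begin{prop}\label{excess}
After shrinking $\Delta$, the morphism $\cD\to\Delta$ is smooth, with central fiber $Z_v$.
\end{prop}

\begin{proof}
Let $(e_1,e_2)$ be a local frame of $\cU$. The function $r:=\omega(e_1,e_2)$ is a local equation of $X$, and
$$\phi_{u_0}=r\,\omega-\omega(e_1,\cdot)\wedge\omega(e_2,\cdot).$$
This form has rank $6$ outside $X$. On $X$, it has rank $2$ and kernel $\cR$. The central fiber of $\cD$ is thus contained in $X$.

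Near a point of $X\times\{0\}$, choose a rank-$2$ subbundle of $\cQ$ on which $\phi_{u_t}$ is nondegenerate, and let $\cK$ be its orthogonal for $\phi_{u_t}$. The rank-$4$ bundle $\cK$ equals $\cR$ along $X\times\{0\}$, and $D(u_t)$ is defined by the vanishing of $\phi_{u_t}|_\cK$. The forms $\omega(e_i,\cdot)$ take values in the ideal $(r,t)$ on lifts of sections of $\cK$. Therefore
$$\phi_{u_t}|_\cK\equiv r\,\omega_\cR+t\,\phi_v|_\cR\pmod{(r,t)^2}.$$
Let $F_0,\dots,F_5$ be the components of $\phi_{u_t}|_\cK$ in a frame whose first vector extends $\omega_\cR$. We have $F_0\equiv r\pmod{(t,r^2)}$, so the hypersurface $F_0=0$ is smooth over $\Delta$, with central fiber $X$. On this hypersurface, $r$ is divisible by $t$. Hence, for $1\le i\le5$, we can write $F_i=tF_i'$ there, where the $F_i'$ restrict on $X$ to the components of $\sigma_v$. By Lemma \ref{smooth}, the equations $F_0=F_1'=\dots=F'_5=0$ define a variety that is smooth over $\Delta$, with central fiber $Z_v$. This variety is $\cD$.
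\end{proof}

In particular, $Z_v$ is a prime Fano sixfold and $J(Z_v)$ is a principally polarized abelian threefold.

\subsection{Identification of the limit}

\begin{prop}\label{limit}
Let $v\in\gp^\circ$ and assume that $J(Z_v)$ is simple. There are a smooth pointed curve $(C,p)$ of genus $3$ and an isomorphism $H^0(N_C,\cE_p)^\vee\simeq V$ such that $\varphi_p$ maps $N_C$ isomorphically onto $Z_v$.
\end{prop}

\begin{proof}
Choose nonzero $t_k\to0$ and let $(C_k,p_k)$ be the pointed curve given by Theorem \ref{coble} for $u_{t_k}$. By Proposition \ref{excess}, the Jacobians of the $C_k$ converge to $J(Z_v)$. Being indecomposable of dimension $3$, the latter is the Jacobian of a smooth curve $C$ (\cite{ou}). In genus $3$, the Torelli map is an open embedding of coarse moduli spaces. After passing to a subsequence, $(C_k,p_k)$ therefore converges to $(C,p)$ for some $p\in C$.

The spaces $H^0(N,\cE_p)^\vee$ form a vector bundle on the Kuranishi space of $(C,p)$, which we trivialize with fiber $V$. In the Chow variety of $\Gr(2,V)$, we then have
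$$\varphi_{p_k*}[N_{C_k}]\longrightarrow\varphi_{p*}[N_C],\qquad[D(u_{t_k})]\longrightarrow[Z_v],$$
and for each $k$, the two cycles on the left are in the same $\SL(V)$-orbit.

By Section \ref{sechecke} and Lemma \ref{smooth}, each of the two limits is fixed by a finite subgroup of $\SL(V)$ that acts irreducibly on $V$. Embed the Chow variety equivariantly in a projective space. After a Veronese re-embedding, these two groups also fix vectors lying over the limits. Their normalizers in $\SL(V)$ are finite by Schur's lemma, so the orbits of these vectors are closed (\cite[Corollaire 3]{lu}). The two limits are therefore polystable. By continuity, they have the same image in the GIT quotient, so they are in the same orbit.

After a change of basis, we thus have $\varphi_{p*}[N_C]=[Z_v]$. The finite morphism $\varphi_p$ is then birational onto the smooth variety $Z_v$, hence is an isomorphism onto it.
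\end{proof}

\begin{proof}[Proof of Theorem \ref{hyperflex}]
By Lemma \ref{bott}(b), the characteristic polynomial of $h$ on $H^3(Z_{v_9},\Q)$ is the cyclotomic polynomial $\Phi_9$. Thus $J(Z_{v_9})$ has complex multiplication by $\Q(\zeta)$. Its CM type is not induced from the only proper CM subfield $\Q(\zeta^3)$, because $\epsilon$ and $\epsilon^2$ have different cubes. Hence $J(Z_{v_9})$ is simple, and Proposition \ref{limit} gives an isomorphism $(Z_{v_9},\cU^\vee)\simeq(N_C,\cE_p)$.

We have $h^*\cE_p\simeq\cE_p$. By Section \ref{secdef}, for $q$ near $p$, the bundle $h^*\cE_q$ is isomorphic to some $\cE_{q'}$. By \eqref{aj}, the automorphism $h^*$ of $\Pic^0(C)$ therefore preserves the curve $C-p$. So it comes from an automorphism $\tau$ of $C$ of order $9$ that fixes $p$. The curve $C$ is not hyperelliptic, because an automorphism of order $9$ of $\P^1$ cannot preserve a set of $8$ points. Moreover, the class $K_C-4p$ is $\tau$-invariant and $\Phi_9(1)=3$, hence
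\begin{equation}\label{three}
3(K_C-4p)=0.
\end{equation}

By Section \ref{secdef} again, for $v$ in a connected analytic neighborhood of $v_9$, we have $(Z_v,\cU^\vee)\simeq(N_{C_v},\cE_{p_v})$, where $(C_v,p_v)$ depends holomorphically on $v$. After shrinking the neighborhood, $C_v$ is not hyperelliptic and $V^\vee\to H^0(N_{C_v},\cE_{p_v})$ is bijective.

The normal sequence of $Z_v$ shows that $c_2(T_{Z_v})$ is the restriction of a class in $\CH^2(X)$. Since $X$ is homogeneous and is a hyperplane section of $\Gr(2,V)$, this group is generated by $H^2$ and $c_2(\cU^\vee)$. These two classes remain independent in $H^4(Z_v,\Q)$ by \eqref{numbers}. Lemma \ref{c2} then forces $c_2(T_{Z_v})=8c_2(\cE_{p_v})$ in $\CH^2(Z_v)$, and gives
$$2(K_{C_v}-4p_v)=0.$$
Together with \eqref{three}, this shows that the $2$-torsion class $K_{C_v}-4p_v$ vanishes for $v=v_9$, hence in the whole neighborhood. So $p_v$ is a hyperflex. The set of all $v$ for which the first assertion of the theorem holds is constructible and contains a nonempty analytic open set. It therefore contains a dense Zariski open subset of $\gp$.

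Finally, $(C_v,p_v)$ determines $Z_v=\varphi_{p_v}(N_{C_v})\subset\Gr(2,V)$ up to the action of $\GL(V)$. By Lemma \ref{bott}(a), this subvariety determines $\omega$, and then $v$, up to scalars. The fibers of $[v]\mapsto(C_v,p_v)$ are thus contained in $\Sp(V)$-orbits, and the image has dimension at least $41-36=5$. Plane quartics with a hyperflex have affine equations
$$y^3=x^4+y(a_2x^2+a_5x+a_8)+a_6x^2+a_9x+a_{12},$$
and rescaling $a_i$ to $\mu^ia_i$ does not change the pointed curve. They form an irreducible family of dimension at most $5$, so a general one is obtained.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Item (a) follows from Theorem \ref{complete} and Proposition \ref{torelli}. The description in (b) is Proposition \ref{hyperell}. A general member of (S) is the zero-locus in a general $Z_v$ of a general element of $V^\vee$, so the description in (c) follows from Theorem \ref{hyperflex}. By Proposition \ref{defo}, the numbers of moduli are $6+7=13$ and $5+7=12$.

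The space of smooth triples is connected, so the two families are deformation equivalent. The family (O) has too many moduli to be a subfamily of (S). Conversely, the intermediate Jacobian of any smooth member of (O) is a limit of hyperelliptic Jacobians, whereas that of a general member of (S) is the Jacobian of a smooth plane quartic (Proposition \ref{top}). Hence (S) is not a subfamily of (O).\qed

\begin{thebibliography}{BBFM}

\bibitem[AB]{ab} Atiyah, M., Bott, R., The Yang--Mills equations over Riemann surfaces, {\it Philos. Trans. Roy. Soc. London Ser. A} {\bf308} (1983), 523--615.

\bibitem[Bea]{bea} Beauville, A., Fibr\'es de rang 2 sur une courbe, fibr\'e d\'eterminant et fonctions th\^eta, {\it Bull. Soc. Math. France} {\bf116} (1988), 431--448.

\bibitem[Ben]{ben} Benedetti, V., Manifolds of low dimension with trivial canonical bundle in Grassmannians, {\it Math. Z.} {\bf290} (2018), 251--287.

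\bibitem[BBFM]{bbfm} Benedetti, V., Bolognesi, M., Faenzi, D., Manivel, L., The Coble quadric, {\it Forum Math. Sigma} {\bf12} (2024); arXiv:2307.05993.

\bibitem[DHOV]{dhov} Debarre, O., Han, F., O'Grady, K., Voisin, C., Hilbert squares of K3 surfaces and Debarre--Voisin varieties, {\it J. \'Ec. polytech. Math.} {\bf7} (2020), 653--710.

\bibitem[DR]{dr} Desale, U. V., Ramanan, S., Classification of vector bundles of rank 2 on hyperelliptic curves, {\it Invent. Math.} {\bf38} (1976), 161--185.

\bibitem[F]{fr} Frassineti, A., Prime Fano fourfolds in classical and generalized Grassmannians, arXiv:2609.09310.

\bibitem[GM]{gm} Goresky, M., MacPherson, R., {\it Stratified Morse theory}, Springer, 1988.

\bibitem[KM]{km} Kanemitsu, A., Mukai, S., Polarized K3 surfaces of genus thirteen and curves of genus three, arXiv:2310.02078.

\bibitem[KR]{kr} Kostant, B., Rallis, S., Orbits and representations associated with symmetric spaces, {\it Amer. J. Math.} {\bf93} (1971), 753--809.

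\bibitem[K]{ku} K\"uchle, O., On Fano 4-folds of index 1 and homogeneous vector bundles over Grassmannians, {\it Math. Z.} {\bf218} (1995), 563--575.

\bibitem[L]{lu} Luna, D., Adh\'erences d'orbite et invariants, {\it Invent. Math.} {\bf29} (1975), 231--238.

\bibitem[MN]{mn} Mumford, D., Newstead, P., Periods of a moduli space of bundles on curves, {\it Amer. J. Math.} {\bf90} (1968), 1200--1208.

\bibitem[NR1]{nr1} Narasimhan, M. S., Ramanan, S., Deformations of the moduli space of vector bundles over an algebraic curve, {\it Ann. of Math.} {\bf101} (1975), 391--417.

\bibitem[NR2]{nr2} Narasimhan, M. S., Ramanan, S., Geometry of Hecke cycles I, in {\it C. P. Ramanujam, a tribute}, 291--345, Springer, 1978.

\bibitem[OU]{ou} Oort, F., Ueno, K., Principally polarized abelian varieties of dimension two or three are Jacobian varieties, {\it J. Fac. Sci. Univ. Tokyo Sect. IA Math.} {\bf20} (1973), 377--381.

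\bibitem[R]{ra} Ramanan, S., The moduli spaces of vector bundles over an algebraic curve, {\it Math. Ann.} {\bf200} (1973), 69--84.

\bibitem[S]{sp} Springer, T. A., Regular elements of finite reflection groups, {\it Invent. Math.} {\bf25} (1974), 159--198.

\bibitem[Te]{te} Teleman, C., The quantization conjecture revisited, {\it Ann. of Math.} {\bf152} (2000), 1--43.

\bibitem[TT]{tt} Tevelev, J., Torres, S., The BGMN conjecture via stable pairs, {\it Duke Math. J.} {\bf173} (2024).

\bibitem[Tha]{tha} Thaddeus, M., Conformal field theory and the cohomology of the moduli space of stable bundles, {\it J. Differential Geom.} {\bf35} (1992), 131--149.

\bibitem[Tho]{tho} Thorne, J., Vinberg's representations and arithmetic invariant theory, {\it Algebra Number Theory} {\bf7} (2013), 2331--2368.

\end{thebibliography}
\end{document}
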